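\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Definable triangulations with the Mostowski condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed set definable in a polynomially bounded o-minimal structure on the real field has a definable triangulation whose open simplices form a Lipschitz stratification in the sense of Mostowski. The triangulating homeomorphism can be chosen of class $C^p$ for any finite $p$, and the construction is uniform in definable families. Polynomial boundedness is necessary.
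\end{abstract}
\maketitle

\section*{Introduction}

A definable set can be cut into simplices \cite{vdD}, and it can be cut into manifolds which meet in a regular way \cite{Loi}. \L ojasiewicz and Thom asked for one decomposition with both properties. Shiota \cite{Sh} obtained it for semialgebraic sets and Whitney's conditions. Czapla \cite{Cz} then showed that, in any o-minimal structure, every definable set has a locally Lipschitz triangulation whose open simplices satisfy the Whitney (B) condition, the Verdier condition, or any other condition from a certain class $\mathcal T$.

Mostowski's Lipschitz condition \cite{Mo} is stronger than those of Whitney and Verdier, and it gives bi-Lipschitz triviality along the strata. Lipschitz stratifications exist for subanalytic sets (Parusi\'nski \cite{Pa1}, \cite{Pa2}) and in polynomially bounded structures (Nguyen and Valette \cite{NV}, Halupczok and Yin \cite{HY}). Czapla's theorem does not apply to them: $\mathcal T$ consists of local conditions on pairs of strata, whereas Mostowski's inequalities involve chains of strata and the distances to all the skeleta. The closest results known to us are Valette's triangulations \cite{Val1}, which describe the metric on each simplex up to bi-Lipschitz equivalence, and the Lipschitz stratifications with L-regular strata of \cite{LS}. Neither provides a triangulation which is a Lipschitz stratification. A separate line of work improves the smoothness of the triangulating map, to $C^1$ in \cite{OS}, \cite{CP}, to $C^p$ in \cite{Paw}, and to $C^\infty$ for subanalytic sets of low dimension in \cite{FGP}.

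We prove (Theorem \ref{main}) that in a polynomially bounded structure every closed definable set, bounded or not, has a triangulation which is at the same time a Lipschitz stratification and of class $C^p$. It can be made compatible with given definable subsets, and Mostowski's constant is uniform in definable families. In every other o-minimal structure some compact surface has no such triangulation, so the range of the theorem is the largest possible (Corollary \ref{iff}).

The idea is the following. The homeomorphisms of $[0,1]$ act on the polyhedron of an ordered simplicial complex, and the orbits are the open simplices (see Drinfeld \cite{Dr}). We construct a triangulation for which Lipschitz vector fields on $[0,1]$ induce Lipschitz vector fields on the triangulated set (Theorem \ref{adm}). These fields yield Mostowski's inequalities (Proposition \ref{criterion}). As in \cite{Cz}, the induction on the ambient dimension starts from a bi-Lipschitz homeomorphism of Valette. The main new step is the subdivision of the bands between Lipschitz graphs (Lemma \ref{lift}). Estimates of the form $|df(v)|\leq C|f|$ along stratified vector fields go back to \cite{Pa2} and \cite{NV}. We need them to higher order and prove them within the induction, so the existence of Lipschitz stratifications is not assumed.

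We fix an o-minimal structure on the real field and use its basic properties freely \cite{vdD}, \cite{DM}. Except in Section \ref{sec:sharp} it is \emph{polynomially bounded}: every definable function of one variable is eventually bounded by a polynomial.

\section{Lipschitz stratifications}

We write $|\cdot|$ for the euclidean norm and the operator norm, $d$ for the distance, and $f_+=\max(f,0)$; we put $d(x,\emptyset)=\infty$. The letter $C$ denotes constants which may change from line to line. The smoothness class $q\geq2$ is an integer, or $\infty$ or $\omega$ if the structure has cell decompositions of that class.

Let $A\subset\R^n$ be closed and definable, with a finite definable $C^q$ stratification. Let $A^j$ be the union of the strata of dimension at most $j$. We assume that $A^0\neq\emptyset$, as is the case for our triangulations. If $x$ lies in a stratum $S$ of dimension $j$, let $P_x$ be the orthogonal projection onto $T_xS$, and put
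$$P_x^\perp=\id-P_x,\qquad \delta(x)=d(x,A^{j-1}).$$
We use Parusi\'nski's form of Mostowski's definition (\cite{Pa1}; see also \cite[Section 1.2]{HY}).

\begin{definition}
Let $c>1$ and let $x$ lie in a stratum of dimension $j_1$. Let $j_1>j_2>\dots$ be the integers $0\leq j\leq j_1$ with $d(x,A^{j-1})\geq 2c^2d(x,A^j)$. A \emph{$c$-chain} is a sequence $x_1=x,x_2,\dots,x_k$ with $x_i\in A^{j_i}\setminus A^{j_i-1}$ and $|x-x_i|\leq c\,d(x,A^{j_i})$. The stratification is \emph{Lipschitz} if for every $c>1$ there is $C$ such that every $c$-chain satisfies
\begin{align}
|P_x^\perp P_{x_2}\cdots P_{x_k}|&\leq C|x-x_2|/d(x,A^{j_k-1})\qquad(k\geq2),\tag{M1}\\
|(P_x-P_{x'})P_{x_2}\cdots P_{x_k}|&\leq C|x-x'|/d(x,A^{j_k-1})\qquad(k\geq1),\tag{M2}
\end{align}
the latter for all $x'\in A^{j_1}\setminus A^{j_1-1}$ with $|x-x'|\leq\delta(x)/2c$.
\end{definition}

A vector field on $A$ is \emph{stratified} if it is tangent to every stratum. The next proposition is a pointwise variant of the vector field criterion of \cite[Proposition 1.5]{Pa1}.

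\begin{proposition}\label{criterion}
Suppose that for every $x\in A\setminus A^0$ and every vector $w$ tangent to the stratum at $x$ there is a stratified vector field $v$ on $A$ with
\begin{equation}\label{crit}
v(x)=w,\qquad \Lip v\leq C_0|w|/\delta(x).
\end{equation}
Then the stratification is Lipschitz, and $C$ depends only on $C_0$, $c$ and $n$.
\end{proposition}

\begin{proof}
Take a $c$-chain. If $j_k=0$, the left-hand sides vanish, so let $j_k>0$. Since $|x-x_i|\leq d(x,A^{j_i-1})/2c$, we have $\delta(x_i)\geq\frac12d(x,A^{j_i-1})$. The integers between $j_{i+1}$ and $j_i$ were not selected, so $d(x,A^{j_{i+1}})\leq(2c^2)^nd(x,A^{j_i-1})$. Hence $|x_i-x_{i+1}|\leq C\delta(x_i)$.

Put $L=1/d(x,A^{j_k-1})$. For a unit vector $w_{k+1}$ let $w_i=P_{x_i}\cdots P_{x_k}w_{k+1}$. We claim that there are stratified fields $v_i$, $i\leq k$, with $v_i(x_i)=w_i$ and $\Lip v_i\leq CL$. For $i=k$ this is \eqref{crit}. If $v_{i+1}$ is given, the vector
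$$w_i-v_{i+1}(x_i)=P_{x_i}\bigl(v_{i+1}(x_{i+1})-v_{i+1}(x_i)\bigr)$$
is tangent at $x_i$ and has norm at most $CL\delta(x_i)$. Extending it by \eqref{crit} and adding $v_{i+1}$ gives $v_i$.

Now $P_x^\perp w_2=P_x^\perp(v_2(x_2)-v_2(x))$, which proves (M1). Likewise $|P_{x'}^\perp w_1|\leq CL|x-x'|$, and \eqref{crit} at $x'$ gives
$$|P_{x'}P_x^\perp|=|P_x^\perp P_{x'}|\leq C|x-x'|/\delta(x).$$
Also $|P_x^\perp w_2|\leq CL\delta(x)$; this follows from (M1) if $k\geq 2$ and is trivial if $k=1$. So (M2) follows from the identity
\[(P_x-P_{x'})w_2=P_{x'}^\perp w_1-P_{x'}P_x^\perp(P_x^\perp w_2).\qedhere\]
\end{proof}

\begin{remark}\label{verdier}
Condition \eqref{crit} gives $|P_y^\perp P_x|\leq C_0|x-y|/\delta(x)$ for all $y\in A$. This implies the Verdier condition, and hence the Whitney (B) condition \cite{Loi}.
\end{remark}

\section{Valette's theorem and three estimates}\label{sec:val}

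In Sections \ref{sec:val}--\ref{sec:constr} all data may depend definably on a parameter, which we omit from the notation. The objects constructed then depend definably on it. We may divide the parameter set into finitely many definable parts, so that the combinatorial data are fixed. Constants, including Lipschitz constants and bounds for the radii of balls, are independent of the parameter.

\begin{theorem}[Valette]\label{valette}
Let $W\subset\R^n$, $n\geq1$, be closed, definable and nowhere dense. There are a definable bi-Lipschitz homeomorphism $\Psi:\R^{n-1}\times\R\to\R^n$, definable Lipschitz functions $\eta_1\leq\dots\leq\eta_b$ on $\R^{n-1}$ and unit vectors $\lambda_0,\dots,\lambda_b$ such that $\Psi^{-1}(W)$ lies in the union of the graphs of the $\eta_k$, and
$$\partial\Psi/\partial z=\lambda_k\quad\text{on }\{(y,z):\eta_k(y)<z<\eta_{k+1}(y)\},$$
where $\eta_0=-\infty$ and $\eta_{b+1}=+\infty$.
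\end{theorem}

The map $\Psi$ is the inverse of the homeomorphism constructed in \cite[Proposition 3.13]{Val1}. Its form on the bands is written out in \cite[Section 2]{Cz}. The construction with parameters and uniform constants is the proof of the regular vector theorem in \cite{Val2}.

\begin{remark}\label{trunc}
Let $B\subset\R^n$ be a closed ball. Choose a closed ball $Y$ and a compact interval $I$ with $\Psi^{-1}(B)\subset Y\times I$. Truncate the $\eta_k$ so that they take values in $I$, add the endpoints of $I$ as constant functions, and renumber. Then $I=[\eta_1,\eta_b]$, the open bands $\{\eta_k<z<\eta_{k+1}\}$, $1\leq k<b$, do not meet $\Psi^{-1}(W)$, and for $z\in I$
\begin{equation}\label{psi}
\Psi(y,z)=\Psi(y,\eta_1)+\sum_{k=1}^{b-1}\bigl((z-\eta_k(y))_+-(z-\eta_{k+1}(y))_+\bigr)\lambda_k.
\end{equation}
\end{remark}

Polynomial boundedness enters only through the following observation.
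\begin{itemize}
\item[(PB)] If $M$ and $R$ are definable functions with $R\geq e^M$, then $M$ is bounded above.
\end{itemize}
Indeed, otherwise $t\mapsto\inf\{R(x):M(x)\geq t\}$ would be a definable function majorizing $e^t$. Below, a sign is one of $-,0,+$, and $m\geq1$ is an integer.

\begin{lemma}\label{interior}
For a definable function $f:\R^n\to\R$, $n\geq1$, there is a nonempty, closed, nowhere dense definable set $W$ outside which $f$ is of class $C^m$, has locally constant sign, and satisfies
$$|\partial^\nu f(x)|\leq C|f(x)|/d(x,W)^{|\nu|}\qquad(|\nu|\leq m).$$
\end{lemma}

\begin{proof}
It suffices to treat $m=1$ and to apply the result to the derivatives of $f$. Choose $W$ outside which $f$ is $C^2$ and the functions $f$, $\partial_if$ and $f\partial_i^2f-(\partial_if)^2$ have locally constant signs. Let $x\notin W$, $f(x)\neq0$ and $r=d(x,W)/2$. Consider the segment of length $2r$ centred at $x$ and parallel to the $i$-th axis. On it $|\partial_if/f|$ is monotone, so on one half it is at least its value at $x$. Hence the ratio of the maximum and the minimum of $|f|$ on the segment is at least $\exp(r|\partial_if(x)/f(x)|)$. Now use (PB).
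\end{proof}

\begin{lemma}\label{generic}
Let $U\subset\R^{n-1}$ be open and let $F:U\times(0,\infty)\to\R$ be definable of class $C^m$. For every $y\in U$ outside a nowhere dense definable set and all $|\nu|\leq m$, we have $\partial_y^\nu F(y,u)=O(|F(y,u)|)$ as $u\to0$ and as $u\to\infty$. No uniformity in $y$ or in the parameter is asserted.
\end{lemma}

\begin{proof}
It suffices to consider one first derivative $\partial_iF$, and $u\to0$. Suppose that the definable set of bad points $y$ has nonempty interior. By cell decomposition it contains a closed box $Q$ such that, on some $Q\times(0,\varepsilon)$, the function $F$ is $C^2$ and has no zeros, while $h=\partial_iF/F$ and $\partial_uh$ have constant signs. Then $|h(y,u)|$ increases to $\infty$ as $u\to0$, for each $y\in Q$. By Dini's theorem $M(u)=\min_Q|h(\cdot,u)|\to\infty$. Let $y_1,y_2$ be the ends of an edge of $Q$ parallel to the $i$-th axis. Then $F(y_1,u)/F(y_2,u)$ or its inverse is at least $\exp(|y_1-y_2|M(u))$, contrary to (PB).
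\end{proof}

We call a $C^m$ function $\psi(t)$, defined near $0$, \emph{$C$-moderate} if $|\psi^{(k)}(0)|\leq C|\psi(0)|$ for $1\leq k\leq m$. The next lemma reduces the moderateness of a function on a band to that of finitely many functions on the base.

\begin{lemma}\label{transfer}
Let $U\subset\R^{n-1}$ be open, and let $F:U\times(0,\infty)\to\R\setminus\{0\}$ be definable of class $C^{2m}$, with $|(u\partial_u)^jF|\leq C|F|$ for $j\leq m$. There are a nowhere dense definable set $V\subset U$ and finitely many definable functions $h_i$ on $U\setminus V$ with the following property. If $(y(t),u(t))$ is a $C^m$ path in $(U\setminus V)\times(0,\infty)$, and $u(t)$ and all $h_i(y(t))$ are $C_1$-moderate, then $F(y(t),u(t))$ is $C_2$-moderate, where $C_2$ depends only on $C,C_1,m,n$.
\end{lemma}

\begin{proof}
Put $F_j=(u\partial_u)^jF$ and
$$J(y,u)=\bigl(\partial_y^\nu F_j(y,u)/F(y,u)\bigr)_{|\nu|\leq m,\ j\leq m}\in\R^M.$$
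By Lemma \ref{generic}, applied to each $F_j$, the map $J(y,\cdot)$ is bounded for $y$ outside a nowhere dense definable set $V$. For such $y$ we use Auerbach's argument. Among its values choose a basis of their linear span whose determinant, in absolute value, is at least half the supremum. By Cramer's rule and definable choice we obtain definable functions $u_1(y),\dots,u_M(y)$ such that every $J(y,u)$ is a combination of the $J(y,u_i(y))$ with coefficients in $[-2,2]$. As the functions $h_i$ we take all the $u_i(y)$ and $F_j(y,u_i(y))$.

Given the path, put $y=y(0)$ and
$$E_{k,j}(u)=\partial_t^kF_j(y(t),u)|_{t=0}\big/F(y,u)\qquad(k+j\leq m).$$
This is a linear function of $J(y,u)$, so $\sup_u|E_{k,j}(u)|\leq2M\max_i|E_{k,j}(u_i(y))|$. If $\tilde u(t)>0$ is $C_1$-moderate, the derivatives of $\log\tilde u$ at $0$ are bounded, and the chain rule gives
\begin{equation}\label{chain}
\frac{\partial_t^k\bigl[F_j(y(t),\tilde u(t))\bigr]_{t=0}}{F(y,\tilde u(0))}
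=E_{k,j}(\tilde u(0))+\sum_{l\geq1,\ k'+l\leq k}O(1)\,E_{k',j+l}(\tilde u(0)).
\end{equation}
We bound the $E_{k,j}$ by induction on $k$. For $k=0$ this is the hypothesis. For $k>0$ take $\tilde u(t)=u_i(y(t))$. The left-hand side of \eqref{chain} is at most $CC_1$ in absolute value, and the sum is bounded by induction. So $E_{k,j}(u_i(y))$ is bounded, and hence so is $E_{k,j}$. Finally use \eqref{chain} with $j=0$ and $\tilde u=u$.
\end{proof}

\section{Ordered triangulations and gauges}

From now on $m\leq q$ is fixed, and simplices are open unless we say otherwise.

Let $\cP$ be a finite partially ordered set. Its chains form a simplicial complex. The polyhedron $|\cP|\subset\R^{\cP}$ consists of the vectors $(\beta_c)$ which are supported on a chain and have nonnegative coordinates with sum $1$. A point $x$ of the simplex $c_0<\dots<c_k$ has \emph{levels}
$$1=s_0>s_1>\dots>s_k>s_{k+1}=0,\qquad s_i=\beta_{c_i}+\dots+\beta_{c_k},$$
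and $s_1,\dots,s_k$ are affine coordinates on this simplex. Put $x[a]=c_i$ for $s_{i+1}\leq a<s_i$. This identifies $|\cP|$ with the set of right-continuous non-increasing step functions $[0,1)\to\cP$. The \emph{cell} $e_c=\{x:x[0]=c\}$ is a connected union of simplices, and $\overline{e_c}=\bigcup_{c'\leq c}e_{c'}$.

An increasing homeomorphism $\Phi$ of $[0,1]$ acts on $|\cP|$ as a homeomorphism, by replacing each $s_i$ with $\Phi(s_i)$. Let $\cL$ be the set of $1$-Lipschitz functions $\phi:[0,1]\to\R$ with $\phi(0)=\phi(1)=0$. For $\phi\in\cL$ and $|t|<1$ put
$$\Phi_t=\id+t\phi,\qquad x_t=\Phi_tx,\qquad a_t=\Phi_t(a).$$
The path $x_t$ is affine and stays in the simplex of $x$. As $\phi$ varies, its velocity runs through all vectors $(\xi_c)$ with $\sum\xi_c=0$ and $|\xi_c|\leq\beta_c$.

An \emph{ordered triangulation} of a compact set $X\subset\R^n$ is a definable homeomorphism $H:|\cP|\to X$ of class $C^q$ on each simplex. We transport simplices, cells, levels and the action to $X$ by $H$. Distances in $X$ are always those of $\R^n$. The \emph{pieces} of $X\times[0,1]$ are the sets $\{x\in S,\ a=s_i\}$ and $\{x\in S,\ s_{i+1}<a<s_i\}$, where $S$ is a simplex. A function is \emph{piecewise $C^q$} if on each piece it is a $C^q$ function of the levels and of $a$.

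\begin{definition}
Let $f$ be definable and piecewise $C^q$ on $X\times[0,1]$. For $\phi\in\cL$ put $\dot f(x,a)=\partial_tf(x_t,a_t)|_{t=0}$. We say that $f$ is
\begin{itemize}
\item \emph{regular} if $f$ and all the functions $\dot f$ are Lipschitz with a common constant;
\item \emph{moderate} if all the functions $t\mapsto f(x_t,a_t)$ are $C$-moderate with a common $C$.
\end{itemize}
We use the same words for functions of $x$ alone. The second notion also applies to functions of $(x,a,a')$, and on any union of simplices; it only requires class $C^m$ along the paths.
\end{definition}

Products, quotients with nonvanishing denominator, and sums with nonnegative terms preserve moderateness. At a time $|t|\leq\frac12$ the path $(x_t,a_t)$ continues as the path associated with $\phi\circ\Phi_t^{-1}\in2\cL$. So Gronwall's lemma gives, for moderate $f$,
\begin{equation}\label{shift}
|\partial_t^kf(x_t,a_t)|\leq C|f(x,a)|\qquad(|t|\leq\tfrac12,\ 0\leq k\leq m).
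\end{equation}
In particular the zero set of $f$ is open in each piece, and so $f$ has constant sign on each piece.

\begin{lemma}\label{ops}
a) If $f$ is regular and moderate, so is $f_+$.

b) Let $f_1,f_2,h$ be nonnegative, regular and moderate, with $f_1,f_2\leq Ch$. Then $f_1f_2/h$, defined as $0$ where $h=0$, is regular and moderate.
\end{lemma}

\begin{proof}
Piecewise smoothness and moderateness are clear from the above. In a), the derivative of $f_+$ is $\dot f$ where $f>0$, and $0$ elsewhere. It is Lipschitz, because $f(\xi)>0\geq f(\xi')$ implies $|\dot f(\xi)|\leq Cf(\xi)\leq C|\xi-\xi'|$.

In b), the function and the three terms of its derivative
$$\dot f_1f_2/h+f_1\dot f_2/h-f_1f_2\dot h/h^2$$
have the form $h\prod(\psi_i/h)$, with $\psi_i$ Lipschitz and $|\psi_i|\leq Ch$. If $h(\xi)\geq h(\xi')>0$, the values of $\psi_i/h$ at $\xi$ and $\xi'$ differ by at most $C|\xi-\xi'|/h(\xi)$. If $h(\xi')=0$, then $h(\xi)\leq C|\xi-\xi'|$. So such a product is Lipschitz.
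\end{proof}

\begin{definition}\label{gauge}
A \emph{gauge} is a regular function $D:X\times[0,1]\to[0,\infty)$ such that
\begin{itemize}
\item[i)] $D(x,a)$ and $D(x,a)-D(x,a')$ are moderate;
\item[ii)] for each $x$ and any consecutive levels $s_{i+1}<s_i$ of $x$, the function $D(x,\cdot)$ on $[s_{i+1},s_i]$ is a polynomial in $s_i-a$ with nonnegative coefficients, of degree bounded independently of $x$.
\end{itemize}
\end{definition}

A gauge is non-increasing in $a$. Property ii) survives if we subdivide the intervals $[s_{i+1},s_i]$. Sums of gauges are gauges. If $h(x)$ is bounded, nonnegative, regular and moderate, then $h$ and $(1-a)h$ are gauges.

\begin{corollary}\label{prod}
If $D_1,D_2$ and $h$ are gauges, $h$ does not depend on $a$, and $D_1,D_2\leq Ch$, then $D_1D_2/h$ is a gauge.
\end{corollary}

\begin{proof}
Apply Lemma \ref{ops}. For $a<a'$ the difference in i) is
$$\bigl[(D_1(a)-D_1(a'))D_2(a)+D_1(a')(D_2(a)-D_2(a'))\bigr]/h,$$
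and all its factors are nonnegative and moderate. Property ii) is clear.
\end{proof}

\begin{definition}
An ordered triangulation $H:|\cP|\to X$ is \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] $H$ is Lipschitz, and the coordinate functions of $\R^n$ are regular on $X$.
\item[(A2)] For each $c\in\cP$ there is a gauge $D_c$ with $d(x,\overline{e_c})\leq CD_c(x,0)$ such that, for $a<1$, $D_c(x,a)=0$ if and only if $x[a]\leq c$.
\item[(A3)] Let $x$ lie in a $k$-simplex, $1\leq i\leq k$, and $0<\tau\leq\min(s_{i-1}-s_i,s_i-s_{i+1})$. Let $\tilde x$ be a point of the closed simplex obtained by replacing $s_i$ with $s_i\pm\tau$. Then
$$|\zeta_i|\,|x-\tilde x|\leq C\tau\,|\partial_\zeta H|\qquad\text{for all }\zeta\in\R^k,$$
where $\partial_\zeta H$ is the derivative at $x$ in the direction $\zeta$, in the coordinates $s_1,\dots,s_k$.
\end{itemize}
\end{definition}

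By (A3), $H$ is a $C^q$ embedding on each simplex. The restriction of an admissible triangulation to a closed union of cells is admissible.

\begin{lemma}\label{dense}
Let $X\subset\R^n$ be a closed ball with an admissible triangulation, and let $f$ be a definable, Lipschitz, piecewise $C^q$ function on $X$.

a) If $f$ is moderate on the $n$-simplices, then it is moderate.

b) If its first partial derivatives are moderate on the $n$-simplices, then $f$ is regular.
\end{lemma}

\begin{proof}
a) The $n$-simplices are dense. Express \eqref{shift} by finite differences in $t$ and pass to the limit.

b) Put $T_t(x)=x_t$. By (A1), for $|t|\leq\frac12$ the isotopy $T_t$ is generated by uniformly Lipschitz vector fields. Hence $\Lip(T_t-\id)\leq C|t|$ by Gronwall's lemma. On the $n$-simplices $|\nabla f(x_t)-\nabla f(x)|\leq C|t|$, by \eqref{shift}. So the Lipschitz function $f\circ T_t-f$ has gradient at most $C|t|$ almost everywhere. As $X$ is convex, its Lipschitz constant is at most $C|t|$. Divide by $t$ and let $t\to0$.
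\end{proof}

\section{An admissible triangulation}\label{sec:constr}

The following lemma is the heart of the construction.

\begin{lemma}\label{lift}
Let $Y\subset\R^{n-1}$ be a closed ball with an admissible triangulation, with ordered set $\cP'$. Let $\eta_1\leq\dots\leq\eta_b$ be regular functions on $Y$, where $\eta_1<\eta_b$ are constants with $\eta_b-\eta_1\leq C$. Assume that each $g_k=\eta_{k+1}-\eta_k$ is moderate and has constant sign on each cell. Then $X=Y\times[\eta_1,\eta_b]$ has an admissible triangulation such that
\begin{itemize}
\item[a)] its cells are the graphs of the $\eta_k$ and the nonempty bands $\{\eta_k<z<\eta_{k+1}\}$ over the cells of $Y$;
\item[b)] the projection $(y,z)\mapsto y$ is simplicial and commutes with the action;
\item[c)] the functions $(z-\eta_k)_+$ and $(\eta_k-z)_+$ are regular and moderate.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We parametrize the vertical segments. Let $Z_k$ be the set of $c\in\cP'$ with $g_k=0$ on $e_c$. It is closed downwards, so $\theta_k(y)=\sum_{c\notin Z_k}\beta_c$ is a level of $y$, and $y[a]\in Z_k$ if and only if $a\geq\theta_k(y)$. Put
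$$G_k(y,a)=\frac{(1-a)g_k(y)}2\prod_{c\in Z_k}\frac{D_c(y,a)}{D_c(y,0)},$$
with $G_k=0$ where $g_k=0$. For $c\in Z_k$ we have $g_k(y)\leq Cd(y,\overline{e_c})\leq CD_c(y,0)$. So $G_k$ is a gauge, by repeated use of Corollary \ref{prod}. By (A2), $G_k(y,\cdot)$ decreases strictly from $g_k(y)/2$ to $0$ on $[0,\theta_k(y)]$, and it vanishes on $[\theta_k(y),1]$.

\textbf{Step 2.} We define the triangulation. Let $\cP$ be the set of graphs and bands in a), ordered by inclusion of their closures. The projection $\cP\to\cP'$ preserves the order and induces a simplicial map $|\cP|\to|\cP'|$. Let $\xi\in|\cP|$ and let $y\in Y$ be its image.

If $\xi[0]$ is a graph of $\eta_k$, so are all the $\xi[a]$. Otherwise $\xi[0]$ is a band between $\eta_k$ and $\eta_{k+1}$. Then there is a level $\alpha\in(0,\theta_k(y)]$ of $\xi$ such that $\xi[a]$ is such a band for $a<\alpha$, and for $a\geq\alpha$ it is a graph of one and the same function, $\eta_k$ or $\eta_{k+1}$. We attach the sign $-$ to the choice of $\eta_k$ and the sign $+$ to that of $\eta_{k+1}$. All values of $\alpha$ and both signs occur, and the two signs give the same $\xi$ exactly when $\alpha=\theta_k(y)$. We include the case of graphs by allowing $\alpha=0$. With $\mu_k=(\eta_k+\eta_{k+1})/2$, put
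\begin{equation}\label{H}
H(\xi)=\bigl(y,\ \mu_k(y)\pm G_k(y,\alpha)\bigr).
\end{equation}
By Step 1 this is a bijection onto $X$, and it satisfies a) and b).

On a closed simplex, $k$ and the sign can be kept fixed, while $\alpha$ and the barycentric coordinates of $y$ are affine in $\xi$. Thus $H$ is Lipschitz on closed simplices, and so it is a Lipschitz homeomorphism. The map $\xi\mapsto(y,\alpha)$ sends each simplex into one piece, so $H$ is $C^q$ on simplices. The levels of $\xi$ are those of $y$ together with $\alpha$. Hence gauges on $Y$ pull back to gauges on $X$.

The half-bands
$$E_k^\pm=\{(y,z):0\leq\pm(z-\mu_k(y))\leq g_k(y)/2\}$$
are closed unions of simplices which cover $X$. In the coordinates \eqref{H} the action on them is $(y,\alpha)\mapsto(\Phi y,\Phi(\alpha))$. Since $X$ is convex, a function which is $C$-Lipschitz on each half-band is $C$-Lipschitz on $X$.

\textbf{Step 3.} We prove (A1). Only the coordinate $z$ needs attention. On $E_k^\pm$ we have $\dot z=\dot\mu_k(y)\pm\dot G_k(y,\alpha)$. Take two points $x,x'$ of this half-band, with coordinates $(y,\alpha)$ and $(y',\alpha')$. By Definition \ref{gauge} i),
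\begin{align*}
|\dot G_k(y,\alpha)-\dot G_k(y',\alpha')|&\leq C|y-y'|+C|G_k(y,\alpha)-G_k(y,\alpha')|\\
&\leq C|y-y'|+C|G_k(y,\alpha)-G_k(y',\alpha')|\leq C|x-x'|.
\end{align*}
So $z$ is regular.

\textbf{Step 4.} We prove c) and (A2). For $x=(y,z)\in X$ define
$$\alpha_k^\pm(x)=\begin{cases}\theta_k(y)&\text{if }\pm(z-\mu_k)\leq0,\\ \alpha&\text{if }x\in E_k^\pm,\\ 0&\text{if }\pm(z-\mu_k)\geq g_k/2.\end{cases}$$
On each simplex this is a fixed level of $x$, so it commutes with the action. The function
$$r_k^\pm(x)=G_k(y,\alpha_k^\pm(x))=\min\{(\pm(z-\mu_k))_+,\ g_k/2\}$$
is moderate by the first expression. It is regular, since on each half-band it equals one of the regular functions $0$, $g_k/2$, $\pm(z-\mu_k)$. Next put
$$w_k^\pm(x,a)=\bigl(G_k(y,a)-r_k^\pm(x)\bigr)_+=G_k\bigl(y,\min(a,\alpha_k^\pm)\bigr)-G_k(y,\alpha_k^\pm).$$
The function $G_k-r_k^\pm$ is regular and moderate, so $w_k^\pm$ is regular by Lemma \ref{ops} a). The second expression gives properties i) and ii) of Definition \ref{gauge}. So $w_k^\pm$ is a gauge, and by Corollary \ref{prod} so is
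$$U_k^\pm(x,a)=w_k^\mp(x,a)+r_k^\pm(x)\,\frac{G_k(y,a)}{G_k(y,0)}.$$
The number $U_k^+(x,0)$ is the length of the part of $[\eta_k(y),\eta_{k+1}(y)]$ below $z$, and $U_k^-(x,0)$ is the length of the part above $z$. Therefore
$$\sum_{k\geq l}U_k^+(x,0)=(z-\eta_l)_+,\qquad\sum_{k<l}U_k^-(x,0)=(\eta_l-z)_+,$$
which proves c).

Let $a<1$. We claim that $U_k^+(x,a)=0$ if and only if, on the cell $x[a]$, either $g_k=0$ or $z\leq\eta_k$. If $a\geq\theta_k(y)$, both statements hold. If $a<\theta_k(y)$, then $G_k(y,a)>0$, and $g_k>0$ on $x[a]$. In this case $U_k^+(x,a)=0$ means that $r_k^+(x)=0$ and $r_k^-(x)\geq G_k(y,a)$, that is, $\alpha_k^-(x)\leq a$. By Step 2 this says exactly that $z\leq\eta_k$ on $x[a]$, and the claim follows.

Consequently $\sum_{k\geq l}U_k^+(x,a)$ vanishes if and only if $z\leq\eta_l$ on $x[a]$. Symmetrically, $\sum_{k<l}U_k^-(x,a)$ vanishes if and only if $z\geq\eta_l$ on $x[a]$. The closure of a cell $e$ of $X$ has the form $\{y\in\overline{e_c},\ \eta_l\leq z\leq\eta_{l'}\}$ with $l'\in\{l,l+1\}$. The gauge
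$$D_e(x,a)=D_c(y,a)+\sum_{k\geq l'}U_k^+(x,a)+\sum_{k<l}U_k^-(x,a)$$
has the zero set required in (A2). Since the $\eta_k$ are Lipschitz, $d(x,\overline e)\leq CD_e(x,0)$.

\textbf{Step 5.} We prove (A3). Let $x$ and $\tilde x$ have coordinates $(y,\alpha)$ and $(\tilde y,\tilde\alpha)$ in one half-band, and write $G=G_k$. Then
\begin{equation}\label{split}
|x-\tilde x|\leq C|y-\tilde y|+|G(\tilde y,\tilde\alpha)-G(\tilde y,\alpha)|.
\end{equation}
Either $\tilde y=y$, or $s_i$ is a level of $y$ and $\tilde y$ is obtained from $y$ by the same move. So (A3) for $Y$ gives
\begin{equation}\label{base}
|\zeta_i|\,|y-\tilde y|\leq C\tau|\partial_\zeta H|.
\end{equation}
If $\alpha\neq s_i$, then $\tilde\alpha=\alpha$ and we are done. Let $\alpha=s_i$.

Suppose that $\tilde\alpha=\alpha-\tau$. No level of $\tilde y$ lies in $(\alpha-\tau,s_{i-1})$. So on this interval $G(\tilde y,a)=Q(s_{i-1}-a)$, where the polynomial $Q$ has nonnegative coefficients and bounded degree. With $\ell=s_{i-1}-\alpha\geq\tau$ we get
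$$Q(\ell+\tau)-Q(\ell)\leq\tau Q'(2\ell)\leq C\tau Q'(\ell/2)\leq C\bigl(Q(\ell)-Q(\ell-\tau)\bigr).$$
Thus, for either choice $\tilde\alpha=\alpha\pm\tau$,
\begin{equation}\label{vert}
|G(\tilde y,\tilde\alpha)-G(\tilde y,\alpha)|\leq C\bigl(G(\tilde y,\alpha)-G(\tilde y,\alpha+\tau)\bigr)\leq C|y-\tilde y|+C\tau\kappa.
\end{equation}
Here $-\kappa$ is the right derivative of $G(y,\cdot)$ at $\alpha$, and we have used that $G$ is Lipschitz and that $G(y,\cdot)$ is convex on $[\alpha,s_{i-1}]$.

We may assume that $\zeta_i>0$. Let $x^\varepsilon$ be the point with levels $s+\varepsilon\zeta$, and let $y^\varepsilon$ be its projection. Then
$$G(y,\alpha)-G(y,\alpha+\varepsilon\zeta_i)\leq|G(y,\alpha)-G(y^\varepsilon,\alpha+\varepsilon\zeta_i)|+C|y-y^\varepsilon|\leq C|x-x^\varepsilon|.$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0^+$ gives $\kappa\zeta_i\leq C|\partial_\zeta H|$. Together with \eqref{split}--\eqref{vert} this proves (A3).
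\end{proof}

\begin{theorem}[Admissible triangulation]\label{adm}
Let $B\subset\R^n$ be a closed ball. Let $A_1,\dots,A_r\subset B$ be definable sets and $f_1,\dots,f_l:\R^n\to\R$ definable functions. Then $B$ has an admissible triangulation such that every $A_i$ is a union of cells, and every $f_j$ is of class $C^m$ and moderate on the $n$-simplices.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ take $\cP=\{c\}$ and $D_c=0$. Let $n\geq1$.

\textbf{Step 1.} Let $W$ be the union of the boundaries in $\R^n$ of $B$ and of the $A_i$, and of the sets given by Lemma \ref{interior} for the $f_j$, with $2m$ in place of $m$. Take $\Psi$, $\eta_k$, $Y$ and $I$ as in Remark \ref{trunc}. Put $g_k=\eta_{k+1}-\eta_k$ and $\psi=\Psi(\cdot,\eta_1)$. Let $V_0\subset\R^{n-1}$ be a closed nowhere dense definable set outside which $\psi$ and all the $\eta_k$ are $C^{2m}$.

Fix $j$ and $k$. For $y\notin V_0$ with $g_k(y)>0$ put
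$$F(y,u)=f_j\bigl(\Psi(y,\eta_k(y)+\sigma g_k(y))\bigr),\qquad\sigma=u/(1+u),\quad u>0.$$
This function is $C^{2m}$ and has locally constant sign. As $\sigma$ varies, the argument of $f_j$ moves along a straight line with speed $g_k(y)$. Its distance to $W$ is at least $C^{-1}\sigma(1-\sigma)g_k(y)$, because $\Psi$ is bi-Lipschitz and the $\eta_k$ are Lipschitz. Since $u\partial_u=\sigma(1-\sigma)\partial_\sigma$, Lemma \ref{interior} gives $|(u\partial_u)^iF|\leq C|F|$ for $i\leq m$. So Lemma \ref{transfer} applies over the open set $U$ of those $y$ for which $F(y,\cdot)\neq0$. It provides a set $V$ and functions $h_i$.

\textbf{Step 2.} We apply the induction hypothesis to $Y$. The prescribed sets are the intersections with $Y$ of
\begin{itemize}
\item the sets $\{g_k=0\}$, the set $V_0$, and all the sets $U$ and $V$ from Step 1;
\item the sets $\{y:\Psi(y,\eta_k(y))\in E\}$, for $E=B,A_1,\dots,A_r$;
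\item the members of a finite partition into definable $C^q$ submanifolds on which $\psi$ and all the $\eta_k$ are $C^q$.
\end{itemize}
The prescribed functions are the $g_k$, all the $h_i$, and the first partial derivatives of the $\eta_k$ and of the components of $\psi$, extended by $0$ where undefined. By Lemma \ref{dense}, the $g_k$ are moderate, and the $\eta_k$ and the components of $\psi$ are regular. Lemma \ref{lift} then gives an admissible triangulation $H$ of $Y\times I$.

\textbf{Step 3.} By \eqref{psi} and Lemma \ref{lift} c), the components of $\Psi$ are regular. In particular $\Psi\circ H$ is $C^q$ on each simplex. Since $\Psi$ is bi-Lipschitz, $\Psi\circ H$ is an admissible triangulation of $\Psi(Y\times I)$.

The bands are connected and do not meet $\Psi^{-1}(W)$. So the image of each band is contained in, or disjoint from, each of $B,A_1,\dots,A_r$. The same holds for the graphs, by Step 2. Hence these sets are unions of cells, and we restrict the triangulation to $B$.

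\textbf{Step 4.} An $n$-simplex of $Y\times I$ lies in a band $\{\eta_k<z<\eta_{k+1}\}$ over an $(n-1)$-simplex $S'$ of $Y$, and $S'$ avoids $V_0$ and the sets $V$. On it $f_j\circ\Psi=F(y,u)$ with $u=(z-\eta_k)/(\eta_{k+1}-z)$. If $S'$ does not meet $U$, this function is zero. Otherwise $S'\subset U\setminus V$. The $h_i$ are moderate on $S'$ by induction, and $u$ is moderate by Lemma \ref{lift} c). So $f_j$ is moderate by Lemma \ref{transfer}.
\end{proof}

\section{Triangulations with the Mostowski condition}

A \emph{definable $C^q$ triangulation} of $A$ is a pair $(K,h)$, where $K$ is a family of simplices of a finite simplicial complex and $h:|K|\to A$ is a definable homeomorphism which is a $C^q$ embedding on each simplex. We say that $h$ is \emph{of class $C^p$} if it extends to a definable $C^p$ map on an open neighbourhood of $|K|$. We obtain this property by a power substitution, a familiar device in the theory of smooth parametrizations (compare \cite{CPW}). It does not change the images of the simplices.

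\begin{lemma}\label{smooth}
Let $p\geq1$ and $m=2p+1$. Let $H:|\cP|\to\R^n$ be definable, Lipschitz and $C^m$ on simplices. Assume that $|\partial_t^kH(x_t)|_{t=0}|\leq C$ for all $x$, all $\phi\in\cL$ and $0\leq k\leq m$. Put
$$\rho(b)=\Bigl(b_c^{2p+4}\Big/\sum_{c'}b_{c'}^{2p+4}\Bigr)_{c\in\cP}.$$
Then $H\circ\rho:|\cP|\to\R^n$ extends to a definable $C^p$ map on $\R^{\cP}$. Its derivatives of order at most $p$ are bounded in terms of $C$, $\Lip H$, $p$ and $\cP$.
\end{lemma}

\begin{proof}
Fix a chain $\sigma$. For $\lambda\in\R^\sigma$ put $\beta_c(\lambda)=e^{\lambda_c}/\sum e^{\lambda_{c'}}$ and $L=H\circ\beta$. By polarization, the differentials of $H$ of orders $1,\dots,m$ are bounded on tuples of tangent vectors $\xi$ with $|\xi_c|\leq\beta_c$. All partial derivatives of $\beta$ of these orders are bounded multiples of such vectors. So $L$ has bounded derivatives up to order $m$.

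Moreover $|\partial_cL|\leq C\beta_c$, since $H$ is Lipschitz and $|\partial_c\beta|\leq2\beta_c$. On a unit cube $\beta_c$ varies by a bounded factor. The Landau--Kolmogorov interpolation inequality on such a cube bounds the derivatives of $\partial_cL$ of order $j\leq2p$ by $C\beta_c^{1-j/2p}$. Hence
$$|\partial^\nu L|\leq C\beta_c^{1/2}\qquad\text{if }\nu_c>0,\ |\nu|\leq p+1.$$

The function $H_\sigma=H\circ\rho$ is continuous on $\R^\sigma\setminus\{0\}$, homogeneous of degree $0$, and even in each variable. Off the coordinate hyperplanes it is obtained from $L$ by the substitution $\lambda_c=(2p+4)\log|b_c|$. So $b^\nu\partial^\nu H_\sigma$ is a linear combination of derivatives $\partial^{\nu'}L$, where $\nu'\leq\nu$ has the same support as $\nu$. For $1\leq|\nu|\leq p+1$ and $b$ in a compact subset of $\R^\sigma\setminus\{0\}$, this gives
$$|\partial^\nu H_\sigma(b)|\leq C\mu^{-p-1}\mu^{p+2}=C\mu,\qquad\mu=\min\{|b_c|:\nu_c>0\}.$$
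Thus the derivatives of order at most $p$ extend continuously to each closed orthant minus the origin. On $\{b_c=0\}$, those which involve $\partial_c$ vanish, and the others agree from both sides by evenness. So $H_\sigma$ is $C^p$ on $\R^\sigma\setminus\{0\}$.

Let $\chi$ be a semialgebraic $C^p$ function which equals $0$ near $0$ and $1$ on $[1/\#\cP,\infty)$. Let $b_\tau$ denote the projection of $b\in\R^{\cP}$ to $\R^\tau$. The map
$$b\longmapsto\sum_{\sigma\text{ a chain}}\ \sum_{\emptyset\neq\tau\subset\sigma}(-1)^{\#(\sigma\setminus\tau)}\chi(|b_\tau|^2)H_\tau(b_\tau)$$
is $C^p$, with the required bounds. If $b\in|\cP|$ has support $\sigma_0$, the inner sum vanishes unless $\sigma\subset\sigma_0$. By M\"obius inversion the total is then $H(\rho(b))$.
\end{proof}

\begin{theorem}[Definable $C^p$ triangulation with the Mostowski condition]\label{main}
Let the structure be polynomially bounded and let $p\geq1$ be an integer. Let $A\subset\R^n$ be a nonempty closed definable set and let $A_1,\dots,A_r$ be definable subsets of $A$. There is a definable $C^q$ triangulation $(K,h)$ of $A$ such that
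\begin{itemize}
\item[a)] $\{h(\triangle):\triangle\in K\}$ is a Lipschitz stratification of $A$, compatible with $A_1,\dots,A_r$;
\item[b)] $h$ is of class $C^p$, and in particular locally Lipschitz;
\item[c)] the strata are the orbits of an action on $A$, by definable bi-Lipschitz homeomorphisms, of the group of increasing piecewise linear homeomorphisms of $[0,1]$.
\end{itemize}
The family $K$ is a simplicial complex if $A$ is compact, and a simplicial complex with one vertex removed otherwise.

If $(A,A_1,\dots,A_r)$ varies in a definable family, the parameter set has a finite definable partition such that, on each part, $K$ is fixed, $h$ depends definably on the parameter, and the constant in \textup{(M1)} and \textup{(M2)} does not depend on the parameter. If moreover the sets $A$ lie in a fixed ball, the derivatives of $h$ of order at most $p$ are uniformly bounded.
\end{theorem}

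\begin{proof}
Put $m=2p+1$. We may assume that $q\geq m$. In a family we may assume that the sets $A$ are all compact or all unbounded.

\textbf{Step 1.} Let $A$ be compact. Conditions (M1) and (M2) are invariant under similarities, so we may assume that $A$ lies in the unit ball. If the sets of a family lie in a fixed ball, we use one similarity for all of them. Apply Theorem \ref{adm} to the sets $A,A_1,\dots,A_r$ and to the coordinate functions. Let $H:|\cP|\to A$ be the restriction of the resulting triangulation to $A$.

By (A1), every Lipschitz function $\phi$ vanishing at $0$ and $1$ induces a stratified vector field $v_\phi=\dot x$ on $A$, with $\Lip v_\phi\leq C\Lip\phi$. Let $x$ lie in a simplex $S$ of dimension $k\geq1$, and let $w=\partial_\zeta H\in T_xS$. Use (A3) with $\tau_i=\min(s_{i-1}-s_i,s_i-s_{i+1})$, choosing the sign so that $\tilde x\in\partial S=\overline S\setminus S$. We get
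$$|\zeta_i|/\tau_i\leq C|w|/d(x,\partial S).$$
Let $\phi$ be affine between consecutive levels of $x$, with $\phi(s_i)=\zeta_i$ and $\phi(0)=\phi(1)=0$. Then $\Lip\phi\leq2\max_i|\zeta_i|/\tau_i$, so
\begin{equation}\label{final}
v_\phi(x)=w,\qquad\Lip v_\phi\leq C|w|/d(x,\partial S).
\end{equation}
As $d(x,\partial S)\geq\delta(x)$, Proposition \ref{criterion} gives a).

\textbf{Step 2.} The coordinate functions are bounded, and they are moderate by Lemma \ref{dense} a). So Lemma \ref{smooth} applies. The map $\rho$ is a homeomorphism of $|\cP|$ and an analytic diffeomorphism of each simplex. Hence $h=H\circ\rho$ satisfies a) and b).

For c) we use the action transported by $H$. Piecewise linear homeomorphisms act definably, and they act transitively on each simplex. For such a homeomorphism $\Phi$, the isotopy $(1-t)\id+t\Phi$ is generated by functions $\phi_t$ with bounded Lipschitz constants. The induced isotopy of $A$ is generated by the fields $v_{\phi_t}$, so it is bi-Lipschitz by Gronwall's lemma.

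\textbf{Step 3.} Let $A$ be unbounded. After a translation, $0\in A$. Identify $\R^n$ with $\R^n\times\{1\}\subset\R^{n+1}$, so that this point becomes $o=(0,1)$, and let $\iota(x)=x/|x|^2$ be the inversion of $\R^{n+1}$. Apply Steps 1 and 2 to the compact set $\iota(A)\cup\{0\}$ and its subsets $\iota(A_i)$, $\{0\}$ and $\{\iota(o)\}$. The last two are vertices. Remove the vertex $0$ and compose with $\iota$. This gives a triangulation of $A$ with property b).

A field $v=v_\phi$ vanishes at $0$, and its image on $A$ is
$$\tilde v(x)=Q(x)v(\iota x),\qquad Q(x)=|x|^2\id-2xx^T.$$
For $|x|\leq|x'|$ we have
$$|Q(x)|=|x|^2,\qquad|Q(x)-Q(x')|\leq6|x'||x-x'|,\qquad|\iota x-\iota x'|=\frac{|x-x'|}{|x||x'|},$$
and $|v(\iota x')|\leq\Lip v/|x'|$. Hence $\Lip\tilde v\leq7\Lip v$, and c) follows as before.

Let $x\in A$ lie in a stratum $S$ of positive dimension. Since $o$ is a vertex, $\delta(x)\leq|x-o|\leq|x|$. The frontier of $\iota(S)$ consists of points $\iota x'$ with $|x-x'|\geq\delta(x)$, and possibly of $0$. Therefore $d(\iota x,\partial\iota(S))\geq\delta(x)/(2|x|^2)$. The differential of $\iota$ at $x$ is a similarity of ratio $|x|^{-2}$. So \eqref{final} at $\iota x$ implies \eqref{crit} at $x$, and a) follows.

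In a family, the translations and similarities can be chosen definably. All the constants above come from Theorem \ref{adm}, so they are uniform.
\end{proof}

\begin{remark}
For a definable set which is not closed, apply the theorem to its closure, with the set itself among the $A_i$. By Remark \ref{verdier}, the theorem contains the Whitney (B) and Verdier triangulations of \cite{Cz} for polynomially bounded structures. Property c) may be compared with \cite{Val2}, where definably bi-Lipschitz trivial stratifications are constructed.
\end{remark}

\begin{remark}
For finite $q$, the version of a) and b) for families is a first-order statement. So a) and b) hold in every elementary extension of the structure, and in particular for semialgebraic sets over any real closed field.
\end{remark}

\section{The necessity of polynomial boundedness}\label{sec:sharp}

The obstruction is an example of Parusi\'nski (see \cite{NV}). We recall the argument.

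\begin{proposition}\label{example}
If the structure is not polynomially bounded, then the compact surface
$$A=\{(x,y,z):0\leq x\leq1,\ 2\leq y\leq3,\ z=0\text{ or }z=x^y\}$$
is definable and has no definable Lipschitz stratification.
\end{proposition}

\begin{proof}
By Miller's theorem \cite{Mi}, the exponential function is definable in such a structure, and hence so is $A$. Suppose that $A$ has a definable Lipschitz stratification. The tangent cone of $A$ at a point of the $y$-axis contains no plane, so these points belong to $A^1$. Near a generic one, $a_0=(0,y_0,0)$, the set $A^1$ coincides with the axis. So there is a Lipschitz stratified field on $A^1$, vanishing on $A^0$, with value $(0,1,0)$ at $a_0$. By \cite[Proposition 1.5]{Pa1} it extends to a Lipschitz stratified field $v=(v_1,v_2,v_3)$ on $A$.

Let $a=(x,y_0,x^{y_0})$ and $a'=(x,y_0,0)$, with $x\to0^+$. Then $v_1(a)=O(x)$ and $v_2(a)=1+O(x)$. Tangency to the two sheets gives $v_3(a')=0$ and
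$$v_3(a)=y_0x^{y_0-1}v_1(a)+x^{y_0}(\log x)\,v_2(a)=x^{y_0}(\log x+O(1)).$$
As $|a-a'|=x^{y_0}$, the field $v$ is not Lipschitz, a contradiction.
\end{proof}

\begin{corollary}\label{iff}
An o-minimal structure on the real field is polynomially bounded if and only if every compact definable set has a definable triangulation whose open simplices form a Lipschitz stratification.
\end{corollary}

\begin{thebibliography}{CPW}

\bibitem[CPW]{CPW} R. Cluckers, J. Pila, A. Wilkie, \emph{Uniform parameterization of subanalytic sets and diophantine applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1--42.

\bibitem[Cz]{Cz} M. Czapla, \emph{Definable triangulations with regularity conditions}, Geom. Topol. 16 (2012), 2067--2095; arXiv:0904.1308.

\bibitem[CP]{CP} M. Czapla, W. Paw\l ucki, \emph{Strict $C^1$-triangulations in o-minimal structures}, Topol. Methods Nonlinear Anal. 52 (2018), 739--747.

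\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem[DM]{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{On the notion of geometric realization}, Mosc. Math. J. 4 (2004), 619--626.

\bibitem[FGP]{FGP} J. F. Fernando, R. Ghiloni, W. Paw\l ucki, \emph{Strict $\mathcal C^\infty$-triangulation of subanalytic sets in low dimensions}, arXiv:2611.16672.

\bibitem[HY]{HY} I. Halupczok, Y. Yin, \emph{Lipschitz stratifications in power-bounded o-minimal fields}, J. Eur. Math. Soc. 20 (2018), 2717--2767.

\bibitem[LS]{LS} L. Lai, M. Song, \emph{On the diameter of subgradient sequences in o-minimal structures}, arXiv:2511.06868.

\bibitem[Loi]{Loi} Ta L\^e Loi, \emph{Verdier and strict Thom stratifications in o-minimal structures}, Illinois J. Math. 42 (1998), 347--356.

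\bibitem[Mi]{Mi} C. Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. 122 (1994), 257--259.

\bibitem[Mo]{Mo} T. Mostowski, \emph{Lipschitz equisingularity}, Dissertationes Math. 243 (1985).

\bibitem[NV]{NV} N. Nguyen, G. Valette, \emph{Lipschitz stratifications in o-minimal structures}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 399--421.

\bibitem[OS]{OS} T. Ohmoto, M. Shiota, \emph{$C^1$-triangulations of semialgebraic sets}, J. Topol. 10 (2017), 765--775.

\bibitem[Pa1]{Pa1} A. Parusi\'nski, \emph{Lipschitz properties of semi-analytic sets}, Ann. Inst. Fourier 38 (1988), no. 4, 189--213.

\bibitem[Pa2]{Pa2} A. Parusi\'nski, \emph{Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994), 661--696.

\bibitem[Paw]{Paw} W. Paw\l ucki, \emph{Strict $\mathcal C^p$-triangulations -- a new approach to desingularization}, J. Eur. Math. Soc. 26 (2024), 3863--3909.

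\bibitem[Sh]{Sh} M. Shiota, \emph{Whitney triangulations of semialgebraic sets}, Ann. Polon. Math. 87 (2005), 237--246.

\bibitem[Val1]{Val1} G. Valette, \emph{Lipschitz triangulations}, Illinois J. Math. 49 (2005), 953--979.

\bibitem[Val2]{Val2} G. Valette, \emph{Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures}, in: Handbook of Geometry and Topology of Singularities IV, Springer, 2023; arXiv:2110.05759.

\end{thebibliography}
\end{document}
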